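\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\expi}{\mathrm{ex}_{\Pi}}

\title{A short proof of an extremal graph theorem\\ with a transcendental solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mubayi and Terry determined the largest product of the edge multiplicities in a large multigraph with at most fifteen edges on any four vertices. They deduced that there are $2^{\gamma n^2+o(n^2)}$ multigraphs on $\{1,\ldots,n\}$ with at most nine edges on any four vertices, where $\gamma$ is an explicit transcendental number. We give short, self-contained proofs of both results and identify all the extremal multigraphs.

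The extremal result comes from a minimum degree theorem whose proof takes about a page. The enumeration uses only basic properties of entropy. No symmetrization, containers or removal lemma are needed.
\end{abstract}

\section{Introduction}

Throughout, $\log$ is the natural logarithm, $[n]=\{1,\ldots,n\}$, and $\binom{X}{t}$ is the family of $t$-subsets of $X$. A \emph{multigraph} $G=(V,w)$ assigns a nonnegative integer multiplicity $w(xy)$ to each $xy\in\binom V2$. We call $(V,w')$ a \emph{submultigraph} of $G$ if $w'\le w$ on every pair.

\begin{definition}
For integers $n\ge s\ge 2$ and $q\ge 0$, let $F(n,s,q)$ be the family of multigraphs on $[n]$ in which the multiplicities inside any $s$ vertices add up to at most $q$. Its members are called \emph{$(n,s,q)$-graphs}.
\end{definition}

Mubayi and Terry~\cite{MT} found, for large $n$, the exact maximum of the product of the multiplicities of an $(n,4,15)$-graph. It is
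\begin{equation}\label{P}
2^{\gamma n^2+O(n)},\qquad\text{where}\quad
\gamma=\frac{\beta^2}{2}+\beta(1-\beta)\log_2 3
\quad\text{and}\quad
\beta=\frac{\log 3}{2\log 3-\log 2}.
\end{equation}
From this they obtained
\begin{equation}\label{F}
|F(n,4,9)|=2^{\gamma n^2+o(n^2)}.
\end{equation}
The numbers $\beta$ and $\gamma$ are transcendental, and so is $2^\gamma$ if Schanuel's conjecture holds. The purpose of this paper is to give a simple proof of these results.

The proof of (\ref{P}) in~\cite{MT} symmetrizes the multigraph, optimizes over vertex-weighted forests, and removes cycles of triple edges by an induction resting on numerical estimates. Day, Falgas-Ravry and Treglown~\cite{DFT} later gave a proof covering $(n,4,6a+3)$-graphs for all $a\ge2$ and $n\ge 30$, as conjectured in~\cite{MT}. They settle the case $n=6$, delete vertices of small product-degree, and then clone vertices to reach a structured multigraph whose product can be estimated. Falgas-Ravry~\cite{FR} used their theorem as the base case of an asymptotic generalization. Falgas-Ravry, Mond, Sarkar and Souza~\cite{FMSS} proved asymptotic and stability results for many further pairs $(s,q)$.

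Our main observation is that the structure of the extremal multigraphs can be found without looking at products. We prove that an $(n,4,15)$-graph with all degrees at least $2(n-1)+n/4+1$ is a submultigraph of the two-part construction of~\cite{MT}. This is an analogue of the Andr\'asfai--Erd\H os--S\'os theorem~\cite{AES}, and its proof comes down to adding the degrees along one star. A vertex of smaller degree contributes too little to the product, because $1/4<1-\beta\approx 0.27$. The standard vertex deletion argument, going back to Simonovits~\cite{Sim}, then finishes the proof. All $a\ge 2$ are handled at once. We also find that every extremal multigraph has the two-part form, a point left open in~\cite{MT}.

Some ingredients are borrowed. Heavy pairs and triples are excluded for the same reason as in~\cite{MT,DFT}, and weighted averaging of degrees over a small configuration is used, for product-degrees, in~\cite{FR}. The passage from (\ref{P}) to (\ref{F}) in~\cite{MT} relies on hypergraph containers~\cite{BMS,ST} and a removal lemma. We instead adapt the conditioning argument used by Kozma, Meyerovitch, Peled and Samotij~\cite{KMPS} for the metric polytope (see also Tao~\cite{Tao}), and combine it with compactness.

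\section{Results}

For a multigraph $G=(V,w)$, write $P(G)=\prod_{xy\in\binom V2}w(xy)$. For a family $\mathcal F$ of multigraphs, $\calP(\mathcal F)$ is the set of members of $\mathcal F$ that maximize $P$.

\begin{definition}
Let
$$
\expi(n,s,q)=\max_{G\in F(n,s,q)}P(G)
\qquad\text{and}\qquad
\expi(s,q)=\lim_{n\to\infty}\expi(n,s,q)^{1/\binom n2}.
$$
\end{definition}

We begin with the general enumeration theorem of~\cite{MT}, which is proved in Section~\ref{enum}.

\begin{theorem}\label{counting}
Fix $s\ge2$ and $q\ge 0$, and let $q'=q+\binom s2$. Then the limit $\expi(s,q')$ exists, and
$$
\expi(s,q')^{\binom n2}\le |F(n,s,q)|\le \expi(s,q')^{\binom n2}\,2^{o(n^2)}.
$$
\end{theorem}

\begin{definition}
For $a\ge2$, let $W_a(n)$ consist of the multigraphs on $[n]$ with a partition $L,R$ of the vertices such that the multiplicity is $a-1$ inside $L$, is $a$ inside $R$, and is $a+1$ between $L$ and $R$.
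\end{definition}

Four vertices of which $j$ lie in $L$ span $6a+j(4-j)-\binom j2\le 6a+3$ edges. Hence $W_a(n)\subseteq F(n,4,6a+3)$. The extremal theorem, proved in Sections~\ref{reduction} and~\ref{structure}, is as follows.

\begin{theorem}\label{extremal}
Fix $a\ge 2$. If $n$ is sufficiently large, then $\calP(F(n,4,6a+3))=\calP(W_a(n))$. In particular,
$$
\expi(n,4,15)=\max_{G\in W_2(n)}P(G)=2^{\gamma n^2+O(n)}
\qquad\text{and}\qquad
\expi(4,15)=2^{2\gamma}.
$$
\end{theorem}

\begin{theorem}\label{main}
$|F(n,4,9)|=2^{\gamma n^2+o(n^2)}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{counting} with $(s,q)=(4,9)$, and insert the value of $\expi(4,15)$ from Theorem~\ref{extremal}.
\end{proof}

For completeness we include the transcendence statements (see~\cite{Lang} for background). The Gelfond--Schneider theorem says that $x^y$ is transcendental if $x\neq0,1$ is algebraic and $y$ is an algebraic irrational. Schanuel's conjecture says that $\mathbb Q(z_1,\ldots,z_k,e^{z_1},\ldots,e^{z_k})$ has transcendence degree at least $k$ whenever $z_1,\ldots,z_k\in\mathbb C$ are linearly independent over $\mathbb Q$.

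\begin{proposition}\label{trans}
The numbers $\beta$ and $\gamma$ are transcendental. If Schanuel's conjecture holds, so is $2^\gamma$.
\end{proposition}

\begin{proof}
The number $\tau=\log_23$ is irrational and $2^\tau=3$, so $\tau$ is transcendental. Hence so are $\beta=\tau/(2\tau-1)$ and $\gamma=\tau^2/(4\tau-2)$. Since the rational functions $1$, $x$, $x^2/(4x-2)$ are linearly independent over $\mathbb Q$, so are $1,\tau,\gamma$, and therefore so are $\log2,\log 3,\gamma\log 2$. These three numbers lie in $\mathbb Q(\log2,\log3)$. Thus Schanuel's conjecture gives $\mathbb Q(\log 2,\log 3,2^\gamma)$ transcendence degree $3$.
\end{proof}

\section{General enumeration by entropy}\label{enum}

In this section we prove Theorem~\ref{counting}. We use the following standard facts about the Shannon entropy $H$ (see~\cite[Chapter 2]{CT}). It obeys the chain rule, and conditioning cannot increase it. It is at most the logarithm of the size of the support, with equality for uniform distributions. Finally, $H(X_1,\ldots,X_k)\le\sum_i H(X_i)$, with equality exactly when the $X_i$ are independent.

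Fix $s$ and $q$, and put $E_m=\expi(m,s,q')$ for $m\ge s$. We identify a multigraph with its multiplicity function. Adding $1$ to every multiplicity maps $F(m,s,q)$ onto the members of $F(m,s,q')$ with nonzero product. Hence
\begin{equation}\label{box}
E_m=\max_{w\in F(m,s,q)}\ \prod_{e}(w(e)+1)\le |F(m,s,q)|,
\end{equation}
where the inequality holds because the product counts the submultigraphs of $w$.

\begin{lemma}\label{compact}
For all $m\ge s$ and $\epsilon>0$ there is $C\ge0$ such that every random element $w$ of $F(m,s,q)$, whatever its distribution, satisfies
$$
H(w)\le \log E_m+\epsilon+C\Big(\sum_e H(w(e))-H(w)\Big).
$$
\end{lemma}

\begin{proof}
Let $T\ge0$ be the expression in parentheses. If $T=0$, the multiplicities are independent, so the support of $w$ is a product set. Its coordinatewise maximum then belongs to $F(m,s,q)$, and (\ref{box}) gives $H(w)\le\log E_m$. So the continuous function $T$ is positive on the compact set of distributions with $H(w)\ge\log E_m+\epsilon$, and is therefore at least some $\eta>0$ there. Take $C=\eta^{-1}\log|F(m,s,q)|$.
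\end{proof}

\begin{proof}[Proof of Theorem~\ref{counting}]
Fix $m\ge s$ and $\epsilon>0$, and take $C$ from Lemma~\ref{compact}. Let $n$ be large, let $w$ be uniformly distributed on $F(n,s,q)$, and put $b=\log(q+1)$. For a pair $e$ and a $k$-set $S$ disjoint from $e$, let $h_k$ be the entropy of $w(e)$ conditioned on the multiplicities of all other pairs inside $S\cup e$. By symmetry this depends only on $k$, and $b\ge h_0\ge h_1\ge\cdots\ge h_{n-2}\ge0$. So, with $K=\lfloor\sqrt n\rfloor$, some $k\in\{0,m,\ldots,(K-1)m\}$ satisfies
$$
h_k-h_{k+m}\le b/K.
$$
Fix a $k$-set $S$. Revealing first the pairs that meet $S$ and then the others, we get
\begin{equation}\label{reveal}
\log|F(n,s,q)|=H(w)\le knb+\binom n2h_k.
\end{equation}

Now take an $m$-set $M$ disjoint from $S$. Let $w_M$ be the restriction of $w$ to $\binom M2$, and let $Y$ list the multiplicities of the pairs in $S\cup M$ that meet $S$. Then $H(w(e)\mid Y)\le h_k$ for each $e\in\binom M2$, while the chain rule gives
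$$
H(w_M\mid Y)\ge\binom m2h_{k+m-2}\ge\binom m2h_{k+m}.
$$
Applying Lemma~\ref{compact} to $w_M$ conditioned on each value of $Y$, and averaging, we obtain
$$
\binom m2h_{k+m}\le\log E_m+\epsilon+C\binom m2(h_k-h_{k+m}).
$$
Thus $h_k\le(\log E_m+\epsilon)/\binom m2+o(1)$ as $n\to\infty$. Since $k=o(n)$, and $m$ and $\epsilon$ were arbitrary, (\ref{reveal}) shows that
$$
\limsup_{n\to\infty}\frac{\log|F(n,s,q)|}{\binom n2}\le\theta:=\inf_{m\ge s}\frac{\log E_m}{\binom m2}.
$$
On the other hand, $\theta\binom n2\le\log E_n\le\log|F(n,s,q)|$ by (\ref{box}). Hence $\expi(s,q')=e^\theta$, and both bounds follow.
\end{proof}

\section{Extremal result: reduction to a minimum degree theorem}\label{reduction}

In this section we deduce Theorem~\ref{extremal} from the following statement, which does not mention products. The \emph{degree} of a vertex $x$ is $\sum_{y\ne x}w(xy)$.

\begin{theorem}\label{mindeg}
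Let $a\ge2$ and $n\ge5$. If every vertex of $G\in F(n,4,6a+3)$ has degree at least $a(n-1)+n/4+1$, then $G$ is a submultigraph of a member of $W_a(n)$.
\end{theorem}

Fix $a\ge2$ and put $\Pi_n=\max_{G\in W_a(n)}P(G)$. Let $\rho=(a+1)/a$, and define $\lambda$ by $\rho^\lambda=a/(a-1)$. Since $(a+1)(a-1)<a^2$ and $a^3<(a+1)^2(a-1)$, we have $1<\lambda<2$. Bernoulli's inequality $1+i/a\le\rho^i$, valid for all integers $i$, gives
\begin{equation}\label{bern}
j\le a\rho^{\,j-a}\qquad\text{for every integer }j.
\end{equation}

\begin{lemma}\label{growth}
$\Pi_n\ge \Pi_{n-1}\,a^{n-1}\rho^{(n-1)/(2+\lambda)}$.
\end{lemma}

\begin{proof}
Take a member of $\calP(W_a(n-1))$ and let $\ell=|L|$. Adding a vertex to $R$ multiplies the product by $a^{n-1}\rho^{\ell}$. Adding it to $L$ instead multiplies the product by $a^{n-1}\rho^{n-1-(1+\lambda)\ell}$. If $\ell<(n-1)/(2+\lambda)$, then $n-1-(1+\lambda)\ell>(n-1)/(2+\lambda)$, so one of the two choices works.
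\end{proof}

\begin{proof}[Proof of Theorem~\ref{extremal}]
Put $r_n=\expi(n,4,6a+3)/\Pi_n\ge1$. Let $n$ be large and $G\in\calP(F(n,4,6a+3))$. If $G$ satisfies the degree condition of Theorem~\ref{mindeg}, it is a submultigraph of some $G'\in W_a(n)$. Then $G=G'$ by maximality, and $r_n=1$.

Otherwise some vertex has degree less than $a(n-1)+n/4+1$. By (\ref{bern}), the multiplicities at this vertex have product at most $a^{n-1}\rho^{n/4+1}$. Deleting it and using Lemma~\ref{growth} and $2+\lambda<4$, we get
\begin{equation}\label{halve}
r_n\le r_{n-1}\,\rho^{\,n/4+1-(n-1)/(2+\lambda)}\le r_{n-1}/2.
\end{equation}
In either case $r_n\le\max\{1,r_{n-1}/2\}$, so $r_n=1$ from some point on. Beyond that point (\ref{halve}) is impossible, so every extremal $G$ lies in $W_a(n)$. This proves the first assertion.

For $a=2$, a member of $W_2(n)$ with $|R|=xn$ has $\log_2P=\big(x^2/2+x(1-x)\log_23\big)n^2+O(n)$. The quadratic in $x$ attains its maximum $\gamma$ at $x=\beta$, which gives the remaining assertions.
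\end{proof}

\section{Proof of Theorem~\ref{mindeg}}\label{structure}

Let $G=(V,w)$ satisfy the hypotheses. Set $u(xy)=w(xy)-a$ for $x\neq y$, and adopt the convention $u(xx)=-1$. For $X\subseteq V$, let $U(X)$ be the sum of $u$ over the pairs of distinct vertices of $X$. The hypotheses become
$$
U(X)\le3\ \text{ whenever }|X|=4,
\qquad\qquad
d(x):=\sum_{y\in V}u(xy)\ge\frac n4\ \text{ for all }x\in V.
$$

\begin{lemma}\label{light}
$U(X)\le 2$ if $|X|=3$, and $U(X)\le1$ if $|X|=2$.
\end{lemma}

\begin{proof}
Take first $j=3$ and then $j=2$, so that $U\le j$ is already known on $(j+1)$-sets. Suppose $|X|=j$ and $U(X)=j+c$ with $c\ge0$. Then $\sum_{x\in X}u(xz)\le-c$ for each $z\notin X$. Hence
$$
\sum_{x\in X}d(x)\le 2(j+c)-j-(n-j)c\le j<jn/4,
$$
a contradiction.
\end{proof}

Thus $u\le1$, and each vertex $v$ splits $V$ into the sets $N^+(v)$, $N^0(v)$ and $N^-(v)$ of vertices $x$ with $u(vx)=1$, $u(vx)=0$ and $u(vx)<0$ respectively. Note that $v\in N^-(v)$. Call a set $X$ \emph{negative} if $u(xy)<0$ for all $x,y\in X$. The bounds on triples, on $4$-sets and on $d(v)$ give, in this order, the following three facts.
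\begin{enumerate}[(i)]
\item If $x,y\in N^+(v)$, then $u(xy)\le0$.
\item If $u(vz)=0$, then $N^+(v)\cap N^+(z)$ is negative.
\item $|N^+(v)|\ge n/4+|N^-(v)|$.
\end{enumerate}
The next lemma is the key step.

\begin{lemma}\label{star}
If $|N^-(v)|\le n/4$, then $N^+(v)$ is negative.
\end{lemma}

\begin{proof}
Suppose not. By (i), $N^+(v)$ contains a pair with $u=0$. Extend it to a maximal set $X\subseteq N^+(v)$ all of whose pairs have $u=0$, and let $k=|X|\ge2$. For $z\in V$ put
$$
f(z)=2u(vz)+\sum_{x\in X}u(xz).
$$
\begin{itemize}
\item If $z\in N^+(v)$, then $f(z)\le1$. Indeed, no term $u(xz)$ is positive, by (i). One of them is negative, by the maximality of $X$ if $z\notin X$, and by our convention if $z\in X$.
\item If $z\in N^0(v)$, then $f(z)\le1$, since by (ii) at most one term $u(xz)$ is positive.
\item If $z\in N^-(v)$, then $f(z)\le k-2$.
\end{itemize}
Writing $\ell=|N^-(v)|$ and summing over $z$, we obtain
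\begin{equation}\label{key}
(k+2)\frac n4\le 2d(v)+\sum_{x\in X}d(x)\le(n-\ell)+(k-2)\ell.
\end{equation}
As $0<\ell\le n/4$, the right side is less than $n+(k-2)n/4=(k+2)n/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mindeg}]
Let $L=\{v:|N^-(v)|>n/4\}$ and $R=V\setminus L$. We must show that $u\le0$ inside $R$ and $u<0$ inside $L$. Observe that a negative set with more than $n/4$ vertices is contained in $L$.

If $v\in R$, then $N^+(v)$ is such a set, by Lemma~\ref{star} and (iii). So $N^+(v)\subseteq L$, and $u\le0$ inside $R$.

If $v\in L$, then $|N^+(v)|>n/2$ by (iii). Hence $N^+(v)$ meets $N^+(z)$ for all $v,z\in L$, and (i) shows that $u\le0$ inside $L$. In other words, $N^+(v)\subseteq R$ for $v\in L$.

Finally, suppose $u(vz)=0$ for some $v,z\in L$. Then $R$ is nonempty, and $L$ contains $N^+(x)$ for $x\in R$, so $|R|<3n/4$. The subsets $N^+(v)$ and $N^+(z)$ of $R$ each have more than $n/2$ vertices, so they share more than $n/4$. Their intersection is negative by (ii), so it lies in $L$ as well as in $R$, a contradiction.
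\end{proof}

\section{Concluding Remarks}

The degree bound in Theorem~\ref{mindeg} cannot be lowered by $1$. Take four sets $R_1,L_1,L_2,R_2$ of size $n/4$. Put multiplicity $a+1$ between consecutive sets in this list, $a-1$ inside $L_1$ and inside $L_2$, and $a$ elsewhere. The pairs of multiplicity $a+1$ form a connected bipartite graph in which every $4$-cycle has a diagonal inside $L_1$ or $L_2$. So this is an $(n,4,6a+3)$-graph, and its minimum degree is $a(n-1)+n/4$. Both sides of the bipartition contain pairs of multiplicity $a$, so it is not a submultigraph of any member of $W_a(n)$.

In Proposition~\ref{trans}, Schanuel's conjecture can be replaced by the weaker four exponentials conjecture. This says that if each of the pairs $x_1,x_2$ and $y_1,y_2$ is linearly independent over $\mathbb Q$, then some $e^{x_iy_j}$ is transcendental. For the pairs $1,\beta$ and $\log3,\log(9/2)$, the four numbers are $3$, $9/2$, $3$ and $3^\beta=2^{2\gamma}$.

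\section{Appendix}

Nothing above depends on this appendix. We show that the same method gives the exact range of $n$ for the extremal value, improving the bound $n\ge30$ of~\cite{DFT}. The notation is that of Sections~\ref{reduction} and~\ref{structure}.

\begin{proposition}
For every $a\ge2$, we have $\expi(n,4,6a+3)=\Pi_n$ for all $n\ge6$, but not for $n=5$.
\end{proposition}

\begin{proof}
For $n=5$, let $u=1$ on a pentagon and $u=0$ on the other pairs. The product $a^{10}\rho^5$ exceeds $\Pi_5=a^{10}\rho^{\max\{4,6-\lambda\}}$.

Let $n=6$. Here $\Pi_6\ge a^{15}\rho^{8-\lambda}$, and averaging over $4$-sets gives $U(V)\le7$. By (\ref{bern}), $P(G)\le a^{15}\rho^{U(V)}$. If some multiplicity $j$ is less than $a$, then $j\le(a-1)\rho^{\,j-a+1}$, which improves the exponent to $U(V)+1-\lambda$. So we are done unless $u$ defines a multigraph with seven edges. In that case delete a vertex $v$ of degree at most $2$ in this multigraph. There remain $m\ge5$ edges on five vertices, and all degrees are at least $m-3$. So $m=5$, and what remains is $2$-regular: either a pentagon, or a triangle and a double edge. In both cases the two edges at $v$ create a $4$-set with at least four edges, a contradiction.

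Now let $n\ge7$ and $t=\lfloor(n+2)/4\rfloor\ge2$, so that $4t-2\le n\le4t+1$. In the proof of Lemma~\ref{growth}, if $\ell\le t-1$ then $n-1-(1+\lambda)\ell\ge4t-3-3(t-1)=t$. Hence $\Pi_n\ge\Pi_{n-1}a^{n-1}\rho^t$. If some vertex has $d(x)\le t-1$, its multiplicities have product at most $a^{n-1}\rho^t$, and we finish by induction. It remains to obtain the conclusion of Theorem~\ref{mindeg} when $d(x)\ge t$ for all $x$. This is already known unless $n=4t+1$.

So let $n=4t+1$, and repeat Section~\ref{structure} with $t$ in place of $n/4$. Lemma~\ref{light} holds since $t>1$. The final argument goes through with $|N^+(v)|\ge2t+1>n/2$ for $v\in L$ and $|R|\le3t$. In Lemma~\ref{star}, inequality (\ref{key}) becomes $(k-2)(t-\ell)+\ell\le1$. Thus the lemma holds when $2\le\ell\le t$, and a counterexample $v$ has $\ell=1$, $k=2$ and equality in every estimate. In particular $|N^+(v)|=t+1\ge3$. Also $f=1$ on $N^0(v)$, so $u\ge0$ between $X$ and $N^0(v)$. By maximality, we can write $X=\{x,x'\}$ with $u(xz)<0$ for some $z\in N^+(v)\setminus X$. Then $\{x,z\}\subseteq N^-(x)\subseteq N^+(v)\setminus\{x'\}$, so $2\le|N^-(x)|\le t$. Hence $N^+(x)$ is negative. It contains $v$ and has more than $t$ vertices, contradicting $\ell=1$.
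\end{proof}

\end{document}
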